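\documentclass[a4paper,10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PT}{\mathrm{PT}}
\newcommand{\GPT}{\mathrm{GPT}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\opsplit}{\mathsf{split}}
\newcommand{\opequiv}{\mathsf{equiv}}
\DeclareMathOperator{\pre}{pre}

\begin{document}

\title{\Large\bf Optimality of the Paige-Tarjan Algorithm\\ for Online Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Paige-Tarjan algorithm ($\PT$) computes bisimulation equivalence on a
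sparse Kripke structure with $n$ states in $O(n\log n)$ time. It keeps this
bound when atomic predicates are added one at a time, as in abstraction
refinement. The known matching lower bounds apply to algorithms that
themselves work by splitting blocks. We prove unconditional lower bounds that
apply to \emph{every} algorithm for the online problem. Suppose that
$O(\log n)$ predicates arrive as bit vectors, so that the whole input occupies
$O(n)$ words. Then any linear-space algorithm needs $\Omega(n\log n)$ memory
accesses just to tell whether two fixed states are still bisimilar, even with
randomization and free preprocessing. Hence $\PT$ is optimal. If predicates
arrive as explicit lists of total length $O(n)$, then $\Omega(n\sqrt{\log n})$
accesses are needed. Without any restriction on space, both bounds hold for
the total running time up to a factor $\log\log n$. The lower bounds extend to
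stuttering equivalence, simulation equivalence, the equivalence induced by the
reachability operator, and the minimization of deterministic automata.
\end{abstract}

\section{Introduction}

\paragraph*{Motivations.}
The algorithms of Hopcroft~\cite{hop71} and of Paige and Tarjan~\cite{pt87}
minimize a system with state space $\Sigma$ and transition relation $\to$ in
$O(|{\to}|\log|\Sigma|)$ time. Ranzato and Tapparo~\cite{rt08} explained the
correctness of $\PT$ by abstract interpretation. They derived a scheme, $\GPT$,
that refines an abstract model until it strongly preserves a given language,
and instantiated it to bisimulation, stuttering equivalence, simulation
equivalence and reachability. What such a refinement must cost is less well
understood. In particular, it is a long-standing question whether the
logarithmic factor in $\PT$ is necessary.

Berkholz, Bonsma and Grohe~\cite{bbg17} and Groote, Martens and de
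Vink~\cite{gmv23} proved that it is necessary for partition refinement
algorithms, where each split is charged according to the states or
transitions involved. Their bounds do not constrain an algorithm that hashes,
samples, consults precomputed tables, or handles many states in one machine
word. Nor do they constrain algorithms of a different design, such as the
linear-time algorithm for a single function~\cite{ptb85}. We remove all
assumptions on the design of the algorithm for the online version of the
problem.

\paragraph*{The Online PT Algorithm.}
In abstraction refinement~\cite{cgjlv03} the system is fixed, while the
predicates to be observed are discovered one after the other. Accordingly, we
are given a Kripke structure with two marked states $s$ and $t$, and we must
support the following operations.
\begin{itemize}
\item[--] $\opsplit(S)$: add a new atomic proposition that holds exactly on
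$S\subseteq\Sigma$.
\item[--] $\opequiv$: tell whether $s$ and $t$ are equivalent with respect to
the atomic propositions present so far.
\end{itemize}
For bisimulation, $\PT$ solves this problem as it stands. After each
$\opsplit(S)$ it resumes its main loop, and the total time is
$O(|{\to}|\log|\Sigma|+\sum|S|)$.

\paragraph*{An Information-Theoretic Perspective of PT.}
On a sparse structure with $n$ states, a predicate has $n$ bits and the
transition relation has about $n\log n$ bits. Up to $\log n$ successive
predicates may each halve all the blocks. A faster algorithm would have to
process a typical predicate after reading a vanishing fraction of some
cleverly encoded transition relation. We show that this is impossible in linear
space. On the one hand, the cells read by a correct algorithm must carry
$\Omega(n)$ bits of information about the predecessor set of the new predicate.
On the other hand, a small set of cells has a short description, so the same
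cells serve a great many predicates. Taking about $\log n$ of these predicates
together, we would learn $\Omega(n\log n)$ bits about the transition relation
from $o(n)$ words.

\paragraph*{Main Results.}
We work in the cell-probe model with words of $O(\log n)$ bits. Only memory
accesses are charged, and algorithms may be randomized and may err. From a
single trade-off, Theorem~\ref{main}, we derive the following bounds for
structures with $O(n)$ states and transitions.
\begin{itemize}
\item[(1)] With $O(\log n)$ predicates given as bit vectors, the complexity of
online bisimulation in linear space is $\Theta(n\log n)$. The input occupies
$O(n)$ words, and the upper bound is attained by $\PT$.
\item[(2)] With predicates given as lists of total length $O(n)$, linear-space
algorithms need $\Omega(n\sqrt{\log n})$ time. Thus the cost of propagating
splits cannot be bounded by the size of the system plus the size of the splits.
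\item[(3)] With unrestricted space, the total time including preprocessing is
$\Omega(n\log n/\log\log n)$ in case~(1) and
$\Omega(n\sqrt{\log n}/\log\log n)$ in case~(2).
\end{itemize}
These lower bounds hold for all four instances of $\GPT$ mentioned above, and
for deterministic automata over two letters. To our knowledge they are the
first superlinear lower bounds for bisimulation refinement in a model that
includes all word RAM algorithms.

We do not settle the offline question, in which all predicates are known at the
start. The cell-probe model cannot settle it, since an offline algorithm may
read its whole input and then compute for free.

\section{Background}

\subsection{Notation and Preliminaries}

\paragraph{Notations.}
Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. Addition modulo $2$ is
written $\oplus$. The parameter $n$ is always assumed to be sufficiently large.

\paragraph{Kripke Structures.}
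A Kripke structure $\cK=(\Sigma,\to,\ell)$ has a finite set of states $\Sigma$,
a total transition relation $\to$, and a map $\ell$ that assigns a set of atoms
to each state. We write $\pre(u)$ for the set of predecessors of $u$. A
bisimulation is a symmetric relation $R$ such that $uRu'$ implies
$\ell(u)=\ell(u')$ and every successor of $u$ is related to some successor of
$u'$. A state satisfies $\EX\varphi$ if some successor satisfies $\varphi$. It
satisfies $\EF\varphi$ if some state reachable in zero or more steps does.

\paragraph{Admissible Equivalences.}
Let $\equiv$ assign a state equivalence to every Kripke structure. We call
$\equiv$ \emph{admissible} if bisimilar states are equivalent, and equivalent
states agree on all formulae of at least one of the languages
\[
\varphi::=p~|~\varphi_1\wedge\varphi_2~|~\EX\varphi
\qquad\text{and}\qquad
\varphi::=p~|~\varphi_1\wedge\varphi_2~|~\EF\varphi .
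\]
Thus every bisimulation-invariant language that can express conjunction
together with $\EX$ or $\EF$ induces an admissible equivalence. Bisimulation
and simulation equivalence preserve the first language. Divergence blind
stuttering equivalence and the equivalence induced by propositional logic with
$\EF$ preserve the second. See~\cite{rt08} for these characterizations.

\subsection{The Cell-Probe Model}

A data structure in the cell-probe model~\cite{yao81} uses a memory of $M$
cells of $w=O(\log n)$ bits, where $M\le 2^w$. Adding unused cells if
necessary, we assume $M\ge n$. Linear space means $M=O(n)$. The algorithm has
free access to a finite random string. Preprocessing is free, and fills the
memory as an arbitrary function of $\cK$ and of the random string.

An operation receives its argument for free. It may then \emph{probe}, that is,
read or write, cells of its choice adaptively. Its cost is the number of
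probes. Only the memory and the random string persist between operations. For
each structure and each fixed sequence of operations, every query must be
answered correctly with probability at least $3/5$. A word RAM algorithm is a
special case, and its running time is at least a constant times its number of
probes.

\subsection{Entropy and Hellinger Distance}

We use the standard properties of entropy $H$ and mutual information
$I$~\cite{ct06}. The Hellinger distance $h$ between finite distributions is
defined by $h^2(P,Q)=1-\sum_g\sqrt{P(g)Q(g)}$. The following facts can be found
in~\cite{bjks04}.
\begin{itemize}
\item[(H1)] $h$ is a metric.
\item[(H2)] If the probabilities of some event under $P$ and $Q$ differ by
$\delta$, then $h^2(P,Q)\ge\delta^2/2$.
\item[(H3)] If $B$ is a uniform bit and $G$ has distribution $P_B$, then
$I(G;B)\ge h^2(P_0,P_1)$.
\end{itemize}

\section{A Static Lower Bound}\label{static}

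We first isolate the work that has to be done for a single predicate.

\subsection{The Hit Problem}

Let $m=400n$. A \emph{literal} is a pair $(u,\sigma)\in[m]\times\{0,1\}$, and
its value under $x\in\{0,1\}^m$ is $x_u\oplus\sigma$. Exactly $m$ of the $2m$
literals have value $1$. The \emph{data} is a sequence
$\pi=(\pi_1,\dots,\pi_n)$ of literals. We write $x[\pi]\in\{0,1\}^n$ for the
sequence of their values. A \emph{query} is a pair
$(x,y)\in\{0,1\}^m\times\{0,1\}^n$. It is a \emph{hit} if $y_v=x[\pi]_v=1$ for
some $v\in[n]$.

A \emph{scheme} stores $\pi$ in $M$ cells, using a random string $r$ that is
also known at query time. For every $\pi$ and $(x,y)$, it decides whether
$(x,y)$ is a hit, and is correct with probability at least $3/5$ over $r$.

We measure its cost under the following distribution $\cD$. Choose $\pi$, $x$
and $\eta\in\{0,1\}^n$ uniformly and independently, and put
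\[
z=x[\pi],\qquad y_v=\eta_v(1-z_v)\quad\text{for } v\in[n].
\]
Under $\cD$ a hit never occurs, and $z$ is uniform and independent of $x$.

Fix a scheme for the rest of this section. The \emph{transcript} $\Gamma$ of a
query consists of the set $A$ of probed cells, their contents before the query,
and the answer. The order of the probes is not recorded. Let
\[
T=\bE|A|,\qquad a=T\log(eM/T)+\log(M+1)+1 ,
\]
where the expectation is over $\cD$ and $r$.

\begin{lemma}\label{basic}\
\begin{itemize}
\item[{\rm (i)}] For every $r$ and $\gamma$, the set of inputs $(\pi,(x,y))$
with transcript $\gamma$ is a product $\Pi_{r,\gamma}\times Q_{r,\gamma}$ of a
set of data and a set of queries.
\item[{\rm (ii)}] $H(\Gamma\mid\pi,r)\le a$ and $H(\Gamma\mid r)\le a+Tw$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The transcript is $\gamma$ iff two conditions hold. First, the memory built
from $\pi$ has the contents recorded in $\gamma$. Second, when run on $(x,y)$
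against those contents, the query procedure probes exactly the recorded cells
and gives the recorded answer. The first condition involves only $\pi$ and the
second only $(x,y)$.

(ii) We have $H(A)\le H(|A|)+\bE\log\binom{M}{|A|}$. Since
$\log\binom{M}{i}\le i\log(eM/i)$ and this bound is concave in $i$, the set $A$
and the answer have joint entropy at most $a$. Given $A$, the contents are
determined by $\pi$ and $r$. They also consist of $|A|w$ bits.
\end{proof}

\subsection{Correct Transcripts Are Informative}

The first part of the next proof adapts the set disjointness argument of
Bar-Yossef et al.~\cite{bjks04}. That argument needs only the product property
of Lemma~\ref{basic}~(i).

\begin{lemma}\label{lower}
$I(\Gamma;z\mid x,r)\ge n/400-a$.
\end{lemma}
\begin{proof}
For arbitrary $y,z\in\{0,1\}^n$ consider the following experiment. Choose $r$
and a uniform $x$. Choose each $\pi_v$ independently and uniformly among the
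literals of value $z_v$. Run the scheme on $(\pi,(x,y))$, and let
$G=(r,x,\Gamma)$. By Lemma~\ref{basic}~(i), for $g=(r,x,\gamma)$,
\begin{equation}\label{factor}
\Pr[G=g\mid y,z]=
\Bigl(\Pr[r]\,2^{-m}\,\mathbf 1[(x,y)\in Q_{r,\gamma}]\Bigr)\cdot
\Pr[\pi\in\Pi_{r,\gamma}\mid x,z].
\end{equation}
This is a function of $(g,y)$ times a function of $(g,z)$. With probability at
least $3/5$, the answer in $G$ tells correctly whether $y_v=z_v=1$ for some $v$.

Now draw the pairs $(z_v,y_v)$ independently, by first drawing an auxiliary
variable $D_v$ as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$D_v$ & probability & $(z_v,y_v)$\\ \hline
$1$ & $1/4$ & uniform on $\{(0,0),(1,0)\}$\\
$2$ & $1/4$ & uniform on $\{(0,0),(0,1)\}$\\
$3$ & $3/8$ & $(1,0)$\\
$4$ & $1/8$ & $(0,1)$\\ \hline
\end{tabular}
\end{center}
The pair $(1,0)$ has probability $1/2$, and each of $(0,0)$ and $(0,1)$ has
probability $1/4$. Hence the experiment produces the distribution $\cD$, and
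$(r,x)$ is independent of $(y,z)$. Let $D=(D_1,\dots,D_n)$. Given $(y,z)$, the
variable $G$ is independent of $D$. Given $D$, the $n$ pairs are independent.
Therefore
\begin{equation}\label{sum}
I(\Gamma;y,z\mid x,r)=I(G;y,z)\ge I(G;y,z\mid D)\ge
\sum_{v=1}^n I(G;y_v,z_v\mid D).
\end{equation}

Fix $v$ and the values of all $D_{v'}$ with $v'\ne v$. For $b,c\in\{0,1\}$, let
$P_{bc}$ be the distribution of $G$ when $(z_v,y_v)=(b,c)$ and the other pairs
are drawn according to these values. The other coordinates of $z$ are then
independent of the other coordinates of $y$. So (\ref{factor}) gives
$P_{bc}(g)=\psi_b(g)\phi_c(g)$ for suitable functions $\psi_b$ and $\phi_c$.
Thus $P_{00}P_{11}=P_{10}P_{01}$ pointwise, and
$h(P_{10},P_{01})=h(P_{00},P_{11})$.

No other coordinate produces a hit. Hence the answer ``hit'' has probability at
least $3/5$ under $P_{11}$ and at most $2/5$ under $P_{00}$. By (H1) and (H2),
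\[
h^2(P_{00},P_{10})+h^2(P_{00},P_{01})\ge\tfrac12h^2(P_{10},P_{01})
=\tfrac12h^2(P_{00},P_{11})\ge\tfrac1{100}.
\]
The cases $D_v=1$ and $D_v=2$ each have probability $1/4$. By (H3), every term
of the sum in (\ref{sum}) is therefore at least $1/400$. This proves
$I(\Gamma;y,z\mid x,r)\ge n/400$.

Finally, $y$ is independent of $\pi$ given $(z,x,r)$, so that
\[
I(\Gamma;y\mid z,x,r)\le I(\Gamma,\pi;y\mid z,x,r)
=I(\Gamma;y\mid\pi,z,x,r)\le H(\Gamma\mid\pi,r)\le a .
\]
The lemma follows by the chain rule.
\end{proof}

\subsection{Short Transcripts Are Not Informative}

A transcript may have far more than $n$ bits, so its length alone does not
contradict Lemma~\ref{lower}. The following result is the key step. It shows
that the contents of the cells contribute only their length divided by
$\Theta(\log n)$.

\begin{lemma}\label{upper}
For every integer $q\ge1$,
\[
I(\Gamma;z\mid x,r)\le 2a+\frac{n^2}{2m}+\frac{a+Tw+2^q\log(n+1)}{q}.
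\]
\end{lemma}
\begin{proof}
Fix $r$. Until the last step all quantities refer to this fixed $r$. Put
$a_r=H(\Gamma\mid\pi)$ and $J_r=I(\Gamma;z\mid x)$.

Draw $(\pi,\Gamma)$. Then draw $x^1,\dots,x^q$ independently from the
conditional distribution of $x$ given $(\pi,\Gamma)$, and let $z^i=x^i[\pi]$.
Each tuple $(\pi,\Gamma,x^i,z^i)$ is distributed as $(\pi,\Gamma,x,z)$. Write
$X=(x^1,\dots,x^q)$ and $Z=(z^1,\dots,z^q)$. Since $Z$ is a function of $\pi$
and $X$,
\begin{equation}\label{three}
H(\pi\mid\Gamma)\le I(\pi;X\mid\Gamma)+H(Z\mid X,\Gamma)+H(\pi\mid X,Z).
\end{equation}
We bound the three terms in turn.

\smallskip\noindent
(A) We have $H(x\mid\pi,\Gamma)\ge H(x\mid\pi)-a_r=m-a_r$. By conditional
independence of the copies,
\[
I(\pi;X\mid\Gamma)=H(X\mid\Gamma)-qH(x\mid\pi,\Gamma)\le qm-q(m-a_r)=qa_r .
\]

\noindent
(B) By subadditivity, $H(Z\mid X,\Gamma)\le qH(z\mid x,\Gamma)=q(n-J_r)$.

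\smallskip\noindent
(C) The \emph{pattern} of a literal is the vector in $\{0,1\}^q$ of its values
under $x^1,\dots,x^q$. Let $N_p$ be the number of literals with pattern $p$.
Let $n_p$ be the number of $v\in[n]$ with $(z^1_v,\dots,z^q_v)=p$. Then
$\sum_pN_p=2m$ and $\sum_pn_p=n$. Exactly $\prod_pN_p^{n_p}$ sequences $\pi$
are compatible with $X$ and $Z$. Put $U=\sum_pn_p\log(n/n_p)$, omitting the
terms with $n_p=0$. Gibbs' inequality gives
$\sum_pn_p\log(N_p/2m)\le -U$, and hence
\[
H(\pi\mid X,Z)\le n\log(2m)-\bE U=H(\pi)-\bE U .
\]
The vector $(n_p)_p$ has at most $(n+1)^{2^q}$ possible values. For each of
them the number of possible $Z$ is a multinomial coefficient, which is at most
$2^U$. Thus $H(Z)\le\bE U+2^q\log(n+1)$.

For fixed $\pi$, the entropy of $z$ is the number of distinct indices $u$ that
occur in the literals of $\pi$. On average this number is at least
$n-\binom n2/m$. Therefore
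\[
H(Z)\ge H(Z\mid\pi,\Gamma)=qH(z\mid\pi,\Gamma)\ge q\bigl(H(z\mid\pi)-a_r\bigr)
\ge q\Bigl(n-\frac{n^2}{2m}-a_r\Bigr).
\]
Combining the last three inequalities, we get
\[
H(\pi\mid X,Z)\le H(\pi)-q\Bigl(n-\frac{n^2}{2m}-a_r\Bigr)+2^q\log(n+1).
\]

Substitute (A), (B) and (C) in (\ref{three}), and use
$H(\pi\mid\Gamma)\ge H(\pi)-H(\Gamma)$. This yields
\[
qJ_r\le 2qa_r+\frac{qn^2}{2m}+H(\Gamma)+2^q\log(n+1).
\]
It remains to average over $r$ and apply Lemma~\ref{basic}~(ii).
\end{proof}

\begin{theorem}\label{hit}
Every scheme for the hit problem makes $\Omega(n/\log(2M/n))$ probes in
expectation under $\cD$.
\end{theorem}
\begin{proof}
Take $q=\lfloor\frac12\log n\rfloor$, so that $w/q\le K$ for some constant $K$.
Since $n^2/(2m)=n/800$, Lemmas~\ref{lower} and~\ref{upper} give
$n/800\le 4a+KT+o(n)$. As $\log(M+1)=O(\log n)$, it follows that
\begin{equation}\label{tradeoff}
T\bigl(4\log(eM/T)+K\bigr)\ge n/1000 .
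\end{equation}
Let $\lambda=\log(2M/n)\ge1$ and write $T=\theta n/\lambda$. If $\theta\ge1$
there is nothing to prove. Otherwise
\[
\log(eM/T)=\lambda+\log(e/2)+\log\lambda+\log(1/\theta)\le3\lambda+\log(1/\theta),
\]
and (\ref{tradeoff}) implies $\theta\,(12+K+4\log(1/\theta))\ge1/1000$. The
left-hand side tends to $0$ with $\theta$. Hence $\theta$ is bounded below by a
positive constant that depends only on $K$.
\end{proof}

\section{A Lower Bound for Online Refinement}\label{online}

Refinement is irreversible, so a query cannot be undone before the next one is
asked. We construct a Kripke structure on which many hit queries can
nevertheless be asked in succession.

\subsection{The Kripke Structure}

Fix an integer $j$ with $1\le j\le\frac14\log n$, and let
\[
k=\Bigl\lfloor\frac{\log n}{4j}\Bigr\rfloor,\qquad C=\{0,1\}^j .
\]
We cut $x$ and $y$ into \emph{pieces} of $j$ bits, padding the last ones with
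zeros. A \emph{type} is a triple $\tau=(o,o',\sigma)\in[j]\times[j]\times\{0,1\}$.
A pair $(c,c')\in C^2$ is \emph{$\tau$-bad} if $c_o=1$ and
$c'_{o'}\oplus\sigma=1$. The initial atoms are $\mathsf X$, $\mathsf Y$ and the
types. For data $\pi$, the structure $\cK_\pi$ has the following states.
\begin{itemize}
\item[--] \emph{Leaves.} There is a leaf $Y_g$ for the $g$-th piece of $y$ and
a leaf $X_g$ for the $g$-th piece of $x$. There are also \emph{reference
leaves} $Y_\alpha$ and $X_\alpha$ for all $\alpha\in C^k$. Each leaf is labeled
by $\mathsf Y$ or $\mathsf X$, according to its name, and its only transition
is a self-loop.
\item[--] \emph{Ordinary gates.} Let $v\in[n]$ and $\pi_v=(u,\sigma)$. Suppose
that $y_v$ is bit $o$ of piece $g$ and that $x_u$ is bit $o'$ of piece $g'$.
The gate $e_v$ is labeled by $(o,o',\sigma)$ and has successors $Y_g$ and
$X_{g'}$.
\item[--] \emph{Reference gates.} Let $\tau$ be a type, and let
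$\alpha,\beta\in C^k$ be such that no pair $(\alpha_i,\beta_i)$ is $\tau$-bad.
The gate $e_{\tau,\alpha,\beta}$ is labeled by $\tau$ and has successors
$Y_\alpha$ and $X_\beta$.
\item[--] \emph{Roots.} The marked states $s$ and $t$ have empty label. The
successors of $s$ are all the gates. The successors of $t$ are the reference
gates.
\end{itemize}
Since $|C^k|\le n^{1/4}$, there are $O(n/j)$ leaves and at most $2j^2\sqrt n$
reference gates. So $\cK_\pi$ has $O(n)$ states and transitions.

\subsection{Refinement Rounds}

For $i\in[k]$, \emph{round $i$ with query $(x,y)$} is the following sequence of
operations. Give each leaf a \emph{value} in $C$: the value of $Y_g$ or $X_g$
is the corresponding piece of $y$ or $x$, and the value of $Y_\alpha$ or
$X_\alpha$ is $\alpha_i$. For each $c\in C$, call $\opsplit$ on the set of
leaves of value $c$, and denote the new atom by $p_{i,c}$. Then call
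$\opequiv$.

These operations do not depend on $\pi$. By construction, $(x,y)$ is a hit iff
some ordinary gate, of type $\tau$ say, has successors whose values form a
$\tau$-bad pair. The \emph{history} of a leaf is the sequence of its values in
the rounds performed so far.

\begin{example}
For $j=1$ there are two types, one for each sign $\sigma$. A gate of either
type can see four pairs of values in a round, and exactly one of them is bad.
So there are $2\cdot3^k$ reference gates. They exhibit every behaviour that a
gate can have in $k$ rounds without a hit. \qed
\end{example}

\begin{lemma}\label{rounds}
Let $\equiv$ be admissible, and suppose that no query in rounds $1,\dots,i-1$
is a hit. Then $s\equiv t$ holds after round $i$ iff the query of round $i$ is
not a hit.
\end{lemma}
\begin{proof}
Suppose that the query is not a hit. Two leaves of the same kind with the same
history are bisimilar. Consider an ordinary gate of type $\tau$. The histories
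of its two successors have no $\tau$-bad pair in any round. Extend both
histories with all-zero values to obtain $\alpha,\beta\in C^k$. This creates no
$\tau$-bad pair, so the reference gate $e_{\tau,\alpha,\beta}$ exists, and it
is bisimilar to the given gate. Hence $s$ and $t$ are bisimilar, and
$s\equiv t$.

Suppose that the query is a hit. Then some gate of type $\tau$ has successors
whose values form a $\tau$-bad pair $(c,c')$. The formula
\[
\EX\bigl(\tau\wedge\EX(\mathsf Y\wedge p_{i,c})\wedge\EX(\mathsf X\wedge p_{i,c'})\bigr)
\]
holds at $s$. It fails at $t$, because no reference gate of type $\tau$ sees a
$\tau$-bad pair. The same is true with $\EF$ in place of $\EX$. Indeed, only
gates satisfy $\tau$, only reference gates are reachable from $t$, and the only
leaves reachable from a gate are its two successors. Hence $s\not\equiv t$.
\end{proof}

\begin{theorem}\label{main}
Let $\equiv$ be admissible and let $1\le j\le\frac14\log n$. Consider any data
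structure for the online refinement problem for $\equiv$ that uses $M$ cells on
the structures $\cK_\pi$. There are such a structure, with $O(n)$ states and
transitions, and a sequence of operations with the following properties.
\begin{itemize}
\item[{\rm (i)}] The sequence consists of $k$ queries and $k2^j$ splits. The
sizes of the split sets add up to $O(n\log n/j^2)$.
\item[{\rm (ii)}] The expected number of probes on the sequence is
\[
\Omega\Bigl(\frac{n\log n}{j\,\log(2M/n)}\Bigr).
\]
\end{itemize}
\end{theorem}
\begin{proof}
Choose $\pi$ uniformly. For each $i\in[k]$, choose $x^i$ and $\eta^i$ uniformly
and independently, and put $y^i_v=\eta^i_v(1-x^i[\pi]_v)$. Run the data
structure on $\cK_\pi$, performing round $i$ with query $(x^i,y^i)$. The split
sets of a round partition the $O(n/j)$ leaves, so (i) always holds. Let $T_i$
be the expected number of probes in round $i$.

Fix $i$. We define a scheme for the hit problem. Its random string $r$ consists
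of the random string of the data structure and of the pairs $(x^{i'},\eta^{i'})$
with $i'<i$. To store $\pi$, the scheme preprocesses $\cK_\pi$, performs the
first $i-1$ rounds, and keeps the resulting memory. This memory is a function
of $\pi$ and $r$. To answer $(x,y)$, the scheme performs round $i$ with that
query, and reports a hit iff $\opequiv$ answers negatively.

For every $\pi$, every $(x,y)$ and every choice of the earlier pairs, the
sequence of operations is fixed and its first $i-1$ queries are not hits. By
Lemma~\ref{rounds}, the scheme is correct with probability at least $3/5$.
Moreover, $(\pi,(x^i,y^i))$ has distribution $\cD$ and is independent of $r$.
Theorem~\ref{hit} therefore gives $T_i=\Omega(n/\log(2M/n))$, with a constant
that does not depend on $i$ or $j$.

Since $k\ge(\log n)/(8j)$, the sum $\sum_iT_i$ satisfies the bound in (ii).
Some fixed choice of $\pi$ and of the queries has expected cost at least this
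average.
\end{proof}

\section{Applications}

\subsection{Bisimulation and the Paige-Tarjan Algorithm}

The following observation on $\PT$ is standard. We include it in order to
compare the two bounds on exactly the same problem.

\begin{lemma}\label{pt}
Given the initial partition by labels, $\PT$ solves the online refinement
problem for bisimulation in $O(|{\to}|)$ words. Each query takes constant time.
Preprocessing and all the operations $\opsplit(S)$, with the sets given as
lists, take $O(|{\to}|\log|\Sigma|+\sum|S|)$ time in total.
\end{lemma}
\begin{proof}
The algorithm of~\cite{pt87} maintains a partition $Q$ and a coarser partition
$R$ such that $Q$ is stable with respect to every block of $R$. It also keeps
counters, which depend only on $R$. While $Q\ne R$, it takes a block of $R$
that is not a block of $Q$, and separates from it a block $B$ of $Q$ of at most
half its size. It then restores the invariant in time
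$O(\sum_{u\in B}(1+|\pre(u)|))$.

On $\opsplit(S)$, split the blocks of $Q$ by $S$ in $O(|S|)$ time and resume
this loop. Refining $Q$ preserves the invariant. Bisimulation equivalence for
the enlarged set of atoms refines the previous one, so states that are
currently bisimilar are never separated. When $Q=R$, the partition $Q$ is a
bisimulation, and hence the greatest one. Each time a state belongs to $B$, its
block in $R$ is at least halved. This happens at most $\log|\Sigma|$ times over
the whole sequence of operations.
\end{proof}

\begin{corollary}\label{tight}
Consider structures with $O(n)$ states and transitions, and $O(\log n)$
predicates given as bit vectors, each followed by a query. In linear space,
online refinement for bisimulation has complexity $\Theta(n\log n)$. The lower
bound holds for every admissible equivalence.
\end{corollary}
\begin{proof}
For the upper bound, convert each bit vector into a list in $O(n)$ time and use
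Lemma~\ref{pt}. For the lower bound, take $j=1$ and $M=O(n)$ in
Theorem~\ref{main}.
\end{proof}

The predicates in Corollary~\ref{tight} occupy $O(n)$ words altogether. So the
bound exceeds the size of the input by a factor $\log n$.

\subsection{Explicit Splitters}

Bit vectors are a compact input format, and one might suspect that this is the
only source of hardness. Larger values of $j$ show that it is not. Each leaf is
then listed once per round, but it affects about $j$ gates.

\begin{corollary}\label{lists}
Consider structures with $O(n)$ states and transitions, and predicates given as
lists of total length $O(n)$. For every admissible equivalence, online
refinement in linear space requires $\Omega(n\sqrt{\log n})$ probes.
\end{corollary}
\begin{proof}
Take $j=\lceil\sqrt{\log n}\,\rceil$ and $M=O(n)$ in Theorem~\ref{main}.
\end{proof}

If the lists are known in advance, these instances can be solved in $O(n)$
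time. One scan computes the histories of the leaves, each of which fits in a
word. A table of size $o(n)$ then gives the first bad round of each gate. Thus
Corollary~\ref{lists} also separates online from offline refinement.

\subsection{Algorithms with Unrestricted Space}

When preprocessing is charged, an algorithm has no time to fill a very large
memory.

\begin{corollary}\label{anyspace}
Consider any word RAM algorithm for online refinement for an admissible
equivalence, with words of $O(\log n)$ bits and error probability at most $1/3$
per query. Its worst-case expected total time, including preprocessing, is
$\Omega(n\log n/\log\log n)$ in the setting of Corollary~\ref{tight}. It is
$\Omega(n\sqrt{\log n}/\log\log n)$ in the setting of Corollary~\ref{lists}.
\end{corollary}
\begin{proof}
We may assume that the expected time is at most $n\log n$ on all inputs of the
given size. Stop the algorithm after $15n\log n$ steps, and give arbitrary
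answers from then on. By Markov's inequality, the error probability is now at
most $1/3+1/15=2/5$. At most $O(n\log n)$ cells are ever nonblank.

A set of $N$ address-value pairs, each of $O(1)$ words, can be stored in $O(N)$
words so that a lookup takes $O(1)$ probes in the worst case~\cite{fks84}. In
the proof of Theorem~\ref{main}, let the scheme store the nonblank cells at the
start of round $i$ in this way. Writes made during the round can be remembered
by the query procedure for free. The scheme then has $M=O(n\log n)$ cells and
makes $O(1)$ probes per step of the algorithm. So the proof applies with
$\log(2M/n)=O(\log\log n)$.
\end{proof}

\subsection{Deterministic Automata and Hopcroft's Algorithm}

The roots of $\cK_\pi$ have large out-degree. They are not needed if the
algorithm reports the size of the quotient. Consider a deterministic automaton
whose states have outputs. Two states are Nerode equivalent if every word leads
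them to states with the same output. The operation $\opsplit(S)$ appends one
bit to the output of every state, namely its membership in $S$.

\begin{corollary}
The lower bounds of Theorem~\ref{main} and of
Corollaries~\ref{tight}, \ref{lists} and~\ref{anyspace} hold for deterministic
automata over two letters, where a query asks for the number of Nerode classes.
\end{corollary}
\begin{proof}
Delete the roots of $\cK_\pi$ and use labels as outputs. Let the first letter
lead from a gate to its $\mathsf Y$-successor and the second letter to its
$\mathsf X$-successor. Let leaves loop on both letters. Two leaves are
equivalent iff they have the same kind and history. Two gates are equivalent
iff they have the same type and their corresponding successors have the same
histories.

For each type, exactly $3\cdot4^{j-1}$ pairs of values are not bad. So after
round $i$ the reference leaves and gates represent exactly
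$2\cdot2^{ij}+2j^2(3\cdot4^{j-1})^i$ classes. There is a further class iff some
query so far was a hit. This replaces Lemma~\ref{rounds}, and the remaining
proofs are unchanged.
\end{proof}

\section{Related Work}

The closest results are the lower bounds of Berkholz et al.~\cite{bbg17} and
Groote et al.~\cite{gmv23}. The former prove an
$\Omega((|{\to}|+|\Sigma|)\log|\Sigma|)$ bound for partition refinement
algorithms for colour refinement and bisimulation. The latter prove an
$\Omega(|\Sigma|\log|\Sigma|)$ bound for such algorithms already on
deterministic systems. These results restrict the algorithm and apply to a
single offline instance. Ours do not restrict its design, but they need the
predicates to arrive online. Neither kind of result implies the other. For
simulation, Groote and Martens~\cite{gm24} give a much larger, nearly quadratic
bound, which is conditional on the Strong Exponential Time Hypothesis.

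The view of a data structure as an asymmetric communication protocol was
developed by Miltersen et al.~\cite{mnsw98}. Charging $\log\binom{M}{T}$ bits
for a whole set of addresses goes back to P\u{a}tra\c{s}cu and
Thorup~\cite{pat09}. It is closely related to cell sampling~\cite{ptw10} and to
the certificate method of Wang and Yin~\cite{wy14}. The Hellinger distance
argument in Lemma~\ref{lower} is due to Bar-Yossef et al.~\cite{bjks04}.

The hit problem resembles lopsided set disjointness~\cite{pat11}. There, each
element of the small set is tested against its own block of bits, which permits
a direct sum argument. In our problem all $n$ literals refer to the same $O(n)$
bits, and Lemma~\ref{upper} deals with this sharing. The hit problem is also a
sparse form of Boolean vector-matrix-vector multiplication. Cell-probe bounds
for dense matrices, over the Boolean semiring or the two-element field, appear
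in~\cite{lw17,ckl18,cklm18}.

\section{Conclusion and Future Work}

For sparse systems and linear space, the logarithmic factor in $\PT$ belongs to
the online refinement problem itself. No encoding of the transition relation
removes it, and neither do randomization or word-level parallelism. The same
lower bound applies to every language that induces an admissible equivalence,
whatever algorithm is used to obtain strong preservation.

Three gaps remain. For explicit lists of linear total length, the complexity
lies between $n\sqrt{\log n}$ and $n\log n$. With superlinear space, our
argument loses a factor $\log\log n$, which comes from the information carried
by addresses. For denser systems, it does not give
$\Omega(|{\to}|\log|\Sigma|)$, because a predicate has only $|\Sigma|$ bits.
Whether offline bisimulation can be computed in linear time also remains open.
Our results show that a linear-time algorithm could not be an online one.

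\end{document}
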